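\documentclass[12pt,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\newcommand{\finis}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the universality of the Hall conductivity\\ for weakly interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of the theorem of Giuliani, Mastropietro and Porta that weak interactions do not change the Kubo conductivity of a gapped two-dimensional lattice Fermi system. The proof rests on one lemma of Dobrushin type: small quasi-local perturbations of a complete set of annihilation operators have at most one common vacuum. This gives the spectral gap and the infinite volume and zero temperature limits together, and an average over magnetic fluxes completes the argument. We use no expansion in the interaction and no quasi-adiabatic flow.
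\end{abstract}

\maketitle

\section{Introduction}

At low temperature, the Hall conductivity of a two-dimensional electron gas forms plateaux at integer multiples of $e^2/h$, whatever the details of the sample \cite{Klitzing}. For independent electrons the reason is well understood: the integer is a Chern number \cite{TKNN}, and it survives disorder \cite{BES}.

For interacting electrons, Niu, Thouless and Wu \cite{NTW} and Avron and Seiler \cite{AS} showed that the conductance, averaged over the two fluxes threading a torus, is again a Chern number, provided that the many-body ground state is simple and gapped. Hastings and Michalakis \cite{HM} removed the average but kept a gap hypothesis. Giuliani, Mastropietro and Porta \cite{GMP} treated weak interactions with no hypothesis on the interacting spectrum. They construct the Euclidean correlations by a multiscale cluster expansion, cancel the corrections to the conductivity order by order with Ward identities, and return to real times by analytic continuation.

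The shortest route that we know in the later literature has two stages. First one proves that the gap is stable, either by a tree and determinant expansion \cite{DS} or by a reduction to the stability theory of frustration-free Hamiltonians \cite{Hastings}. Then one uses the quasi-adiabatic flow to follow the ground state as the fluxes or the interaction vary \cite{BBDF,MMMTW}. This route concerns ground states, and a further argument is needed for the limits of Gibbs states that define the conductivity in \cite{GMP}.

Here we replace all of this by one uniqueness lemma. A free Gibbs state, purified by doubling the fermions, is the vacuum of a complete set of annihilation operators $d_a$, which are time averages of freely evolved fields. The same averages, taken along the interacting evolution, give operators $b_a$ that annihilate the purified interacting Gibbs state exactly. Because the free system is gapped, $b_a-d_a=O(U)$ uniformly in the temperature, where $U$ is the interaction strength. A contraction argument shows that the $b_a$ have at most one common vacuum. At zero temperature they annihilate every low-lying eigenstate, so there is only one such state: this is the gap. In infinite volume they annihilate every limit point of the purified Gibbs states, so the limits exist and do not depend on the fluxes. The classical flux average can therefore be used as it stands.

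The ingredients have a history. Time-averaged operators that lower the energy were used by Ding, Chen and Lin \cite{DCL} to prepare ground states by a Lindblad evolution. Zhan et al.\ \cite{Zhan} proved that this evolution converges rapidly for weakly interacting fermions. Theirs is the work closest to ours, and our lemma \ref{lem:unique} is a version of their estimate. The underlying method of oscillation seminorms goes back to Dobrushin \cite{Dob} and, for quantum systems, to Majewski and Zegarlinski \cite{MZ}; see also \cite{RFA,Smid}. The doubling is that of Araki and Wyss \cite{AW}, and operators annihilating purified Gibbs states appear in \cite{CFHL}. Related doublings are used in \cite{Hastings} and, at fixed temperature, in \cite{TZ}. Our contribution is to choose the annihilators uniformly in the temperature, and to obtain from their uniqueness everything that the Kubo formula requires.

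In words, the result is the following.

\bigskip

{\it Take lattice fermions in two dimensions, with rapidly decaying periodic hopping and with the Fermi level in a gap, and add a weak, rapidly decaying density-density interaction. Then the Kubo conductivity exists in the infinite volume and zero temperature limits, and equals that of the free system.}

\bigskip

Section \ref{sec:model} defines the model and states the theorem. Section \ref{sec:univ} deduces the theorem from a proposition on the gap and the limits of the Gibbs states. Section \ref{sec:unique} proves the uniqueness lemma, and section \ref{sec:annih} uses it to prove the proposition. Appendix \ref{app:dyn} proves the Lieb--Robinson bound that we need.

\section{The model and the main result}\label{sec:model}

This section recalls the setting of \cite{GMP} and states the theorem.

\subsection{The lattice and the fermions}

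Let $\Lambda=\mathbb Z\ell_1+\mathbb Z\ell_2\subset\mathbb R^2$ be a Bravais lattice with cell area $A$, and let $\Lambda^*$ be its reciprocal lattice, with basis $G_i\cdot\ell_j=2\pi\delta_{ij}$. We identify the torus $\Lambda_L=\Lambda/L\Lambda$ with the box $\{n_1\ell_1+n_2\ell_2:-L/2\le n_i<L/2\}$. The torus distance $|\cdot|_L$ satisfies $|x|\le C|x|_L$ in this box.

The fermionic creation and annihilation operators are $\psi^\pm_{x,\alpha}$, where $\alpha$ runs over a finite set. The mode $(x,\alpha)$ is located at $x+r_\alpha$, with $r_\alpha\in\mathbb R^2$, and $n_{x,\alpha}=\psi^+_{x,\alpha}\psi^-_{x,\alpha}$. The operators with $x\in\Lambda_L$ generate the algebra $\fA_L$ of all operators on a finite-dimensional Fock space. Those with $x\in\Lambda$ generate a $C^*$-algebra $\fA\supset\fA_L$.

We also use the Majorana operators
\[
\gamma_{x,\alpha,+}=\psi^+_{x,\alpha}+\psi^-_{x,\alpha},\qquad
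\gamma_{x,\alpha,-}=\ii(\psi^+_{x,\alpha}-\psi^-_{x,\alpha}).
\]
They are self-adjoint and satisfy $\{\gamma_a,\gamma_{a'}\}=2\delta_{aa'}$, where $a=(x,\alpha,\pm)$. We write $|a-a'|$ for the distance between the sites of $a$ and $a'$, taken on the torus when $L$ is finite.

\subsection{The Hamiltonian and the Gibbs state}

Let $h(z)$ and $v(z)$, $z\in\Lambda$, be matrices in the indices $\alpha,\alpha'$, with $v$ real, such that $h(-z)=h(z)^*$, $v(-z)=v(z)^T$ and
\begin{equation}\label{decay}
\|h(z)\|+\|v(z)\|\le C_N(1+|z|)^{-N}\qquad\text{for all }N.
\end{equation}
With $\hat h(k)=\sum_z e^{\ii k\cdot z}h(z)$, we assume that the chemical potential $\mu$ lies in a gap:
\begin{equation}\label{gap}
\delta:=\inf_{k\in\mathbb R^2}{\rm dist}\big(\mu,{\rm spec}\,\hat h(k)\big)>0.
\end{equation}
For real $U$ and a constant vector potential $\theta\in\mathbb R^2$, set
\begin{align}
H_L(\theta)&=\sum_{x\in\Lambda_L}\sum_{z\in\Lambda}H(x,z)-\mu\sum_{x\in\Lambda_L}\sum_\alpha n_{x,\alpha},\label{ham}\\
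H(x,z)&=\sum_{\alpha,\alpha'}\Big[e^{\ii\theta\cdot(z+r_{\alpha'}-r_\alpha)}h_{\alpha\alpha'}(-z)\,\psi^+_{x,\alpha}\psi^-_{x+z,\alpha'}
+U v_{\alpha\alpha'}(-z)\,n_{x,\alpha}n_{x+z,\alpha'}\Big],\nonumber
\end{align}
where $x+z$ is taken modulo $L\Lambda$. The grand-canonical Hamiltonian of \cite{GMP} is $H_L(0)$. The dynamics and the Gibbs state are
\[
\tau_t(O)=e^{\ii tH_L(\theta)}Oe^{-\ii tH_L(\theta)},\qquad
\langle O\rangle_{\beta,L,\theta}=\Tr\,\rho\, O,\qquad
\rho=\frac{e^{-\beta H_L(\theta)}}{\Tr\, e^{-\beta H_L(\theta)}}.
\]
We allow $\beta=\infty$, in which case $\rho$ is the normalized ground state projection.

Throughout, $|U|\le1$. Unless stated otherwise, constants $C,C_N$ are independent of $\beta,L,\theta,U$.

\subsection{The current and the conductivity}

Write $\partial_i=\partial/\partial\theta_i$ and $H=H_L(\theta)$. The operators $J_i=\partial_iH$ and $\partial_i\partial_jH$ are the torus versions of the current $\ii[H,X_i]$ and of the diamagnetic term $-[[H,X_i],X_j]$, where $X=\sum(x+r_\alpha)n_{x,\alpha}$. The Kubo formula is
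\begin{equation}\label{kubo}
\sigma_{ij}(U)=\lim_{\eta\to0^+}\sigma_{ij}(U,\eta),\qquad
\sigma_{ij}(U,\eta)=\frac1{A\eta}\Big(\ii\int_{-\infty}^0 dt\,e^{\eta t}\,\dl[\tau_t(J_i),J_j]\dr+\dl\partial_i\partial_jH\dr\Big),
\end{equation}
where $\theta=0$ and $\dl O\dr=\lim_{\beta\to\infty}\lim_{L\to\infty}L^{-2}\langle O\rangle_{\beta,L,0}$.

In \cite{GMP} each bond of the torus is weighted by its shortest displacement rather than by $z$. This affects only terms with $|z|\ge L/C$. It changes the operators by $O(L^{-N})$ in norm for every $N$, and so leaves \eqref{kubo} unchanged.

\subsection{The main result}

\begin{theorem}{\bf [Universality \cite{GMP}]}\label{thm:main}
Assume \eqref{decay} and \eqref{gap}. There is $U_0>0$ such that, for $|U|<U_0$, all the limits in \eqref{kubo} exist and
\[
\sigma_{ij}(U)=\sigma_{ij}(0),\qquad i,j=1,2.
\]
Moreover, $\sigma_{11}=\sigma_{22}=0$ and $\sigma_{12}=-\sigma_{21}\in\mathbb Z/(2\pi)$.
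\end{theorem}

{\bf Remarks.}
\begin{itemize}
\item The hypotheses and the order of the limits are those of \cite{GMP}. Beyond textbook facts, everything that we use is proved below.
\item In the course of their proof, the authors of \cite{GMP} also show that the correlation functions are analytic in $U$. We neither need nor recover this.
\end{itemize}

\section{Universality and the flux average}\label{sec:univ}

In this section we state two results whose proofs come later, and deduce theorem \ref{thm:main} from them.

\subsection{The gap and the infinite volume limit}

The first result contains the main difficulty and is proved in section \ref{sec:annih}.

\begin{prp}{\bf [Gap and limits]}\label{prp:main}
There is $U_0>0$ such that the following holds for $|U|<U_0$.

(i) For all $L$ and $\theta$, the lowest eigenvalue of $H_L(\theta)$ is simple, and there is no other eigenvalue within distance $\delta/2$ of it.

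(ii) For each $\beta\in(0,\infty]$ there is a state $\omega_\beta$ on $\fA$ such that $\langle O\rangle_{\beta_n,L_n,\theta_n}\to\omega_\beta(O)$ for every polynomial $O$ in the fields and every sequence $(\beta_n,L_n,\theta_n)\to(\beta,\infty,0)$. Moreover, $\omega_\beta(O)\to\omega_\infty(O)$ as $\beta\to\infty$.
\end{prp}

The second is of a standard kind, needs no gap, and is proved in appendix \ref{app:dyn}.

\begin{lemma}{\bf [Locality of the dynamics]}\label{lem:dyn}
Let $\tau^0_t$ be the dynamics at $U=0$. Then:

(i) $\|\{\tau_t(\gamma_a),\gamma_{a'}\}\|\le C_N(1+|t|)^{2N+3}(1+|a-a'|)^{-N}$ for all $N$;

(ii) $\|\tau_t(\gamma_a)-\tau^0_t(\gamma_a)\|\le C|U|(1+|t|)^{10}$;

(iii) for fixed $a$ and $t$, the operator $\tau_t(\gamma_a)$ converges in norm in $\fA$ as $(L,\theta)\to(\infty,0)$.
\end{lemma}

\subsection{Proof of theorem \ref{thm:main}}

Let $E$ be the lowest eigenvalue of $H=H_L(\theta)$ and $P$ its projection. By proposition \ref{prp:main}(i), both are smooth in $(\theta,U)\in\mathbb R^2\times(-U_0,U_0)$. Write $\langle O\rangle=\Tr\,PO$ and define
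\[
\sigma^L_{ij}(\theta,\eta)=\frac1{AL^2\eta}\Big(\ii\int_{-\infty}^0dt\,e^{\eta t}\langle[\tau_t(J_i),J_j]\rangle+\langle\partial_i\partial_jH\rangle\Big).
\]
We expand this quantity in $\eta$, average it over $\theta$, and let $L\to\infty$.

\medskip

{\it The expansion in $\eta$.} Let $R(\zeta)=(1-P)(H-E+\zeta)^{-1}$, and let $R=R(0)$ be the reduced resolvent. Performing the time integral gives
\[
AL^2\eta\,\sigma^L_{ij}=\langle\partial_i\partial_jH\rangle-\langle J_iR(\ii\eta)J_j\rangle-\langle J_jR(-\ii\eta)J_i\rangle.
\]
Insert $R(\zeta)=R-\zeta R^2+\zeta^2R^2R(\zeta)$. By second order perturbation theory, the terms of order zero add up to $\partial_i\partial_jE$. Since $\partial_jP=-RJ_jP-PJ_jR$, the terms of order one add up to $\eta\,\Omega_{ij}$, where
\[
\Omega_{ij}=\ii\,\Tr\,P[\partial_iP,\partial_jP].
\]
The remainder is at most $C\eta^2\max_i\|(1-P)J_iP\|^2$, and
\[
\tfrac\delta2\|(1-P)J_iP\|^2\le\langle J_i(H-E)J_i\rangle=\tfrac12\langle[J_i,[H,J_i]]\rangle\le CL^2 .
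\]
The last step uses \eqref{decay} and the fact that even operators on disjoint sets of sites commute. Hence
\begin{equation}\label{expansion}
\Big|\sigma^L_{ij}(\theta,\eta)-\frac{1}{AL^2}\Big(\frac{\partial_i\partial_jE}{\eta}+\Omega_{ij}\Big)\Big|\le C\eta.
\end{equation}

{\it The flux average.} This step follows \cite{NTW,AS}. For $G\in\Lambda^*$ let
\[
W_G=\exp\Big(\frac{\ii}{L}\sum_{x\in\Lambda_L}\sum_\alpha G\cdot(x+r_\alpha)\,n_{x,\alpha}\Big).
\]
Then $H_L(\theta+G/L)=W_G^*H_L(\theta)W_G$, and $W_G$ does not depend on $\theta$ or $U$. Therefore $E$ and $\Omega_{ij}$ are periodic in $\theta$, with cell
\[
T_L=\{(s_1G_1+s_2G_2)/L:0\le s_1,s_2\le1\},\qquad |T_L|=\frac{(2\pi)^2}{AL^2}.
\]
In particular $\partial_i\partial_jE$ has zero average. Set $c_L=(2\pi)^{-1}\int_{T_L}\Omega_{12}\,d\theta$, and let $\epsilon_{12}=-\epsilon_{21}=1$, $\epsilon_{11}=\epsilon_{22}=0$. Averaging \eqref{expansion}, we obtain
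\begin{equation}\label{average}
\Big|\frac1{|T_L|}\int_{T_L}\sigma^L_{ij}(\theta,\eta)\,d\theta-\epsilon_{ij}\frac{c_L}{2\pi}\Big|\le C\eta.
\end{equation}

The number $c_L$ does not depend on $U$. Indeed, each first derivative of $P$ anticommutes with $2P-1$, so a product of three of them has zero trace. Defining $\Omega_{2U}$ and $\Omega_{U1}$ like $\Omega_{12}$, we get
\[
\partial_U\Omega_{12}+\partial_1\Omega_{2U}+\partial_2\Omega_{U1}=0.
\]
The functions $\Omega_{2U}$ and $\Omega_{U1}$ are periodic too, so $\partial_Uc_L=0$. Also $c_L\in\mathbb Z$, since it is the Chern number of the line bundle over $\mathbb R^2/(L^{-1}\Lambda^*)$ obtained by gluing the ranges of $P$ with the $W_G$.

\medskip

{\it The infinite volume limit.} By translation invariance, for all $\beta\le\infty$,
\[
L^{-2}\langle[\tau_t(J_i),J_j]\rangle_{\beta,L,\theta}=\langle O_{L,\theta}(t)\rangle_{\beta,L,\theta},
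\]
where
\[
O_{L,\theta}(t)=\sum_{x\in\Lambda_L}\sum_{z,z'\in\Lambda}\big[\tau_t(\partial_iH(0,z)),\partial_jH(x,z')\big].
\]
By the Leibniz rule and lemma \ref{lem:dyn}(i) with $N=3$, a commutator $[\tau_t(\psi^+_0\psi^-_z),\psi^+_x\psi^-_{x+z'}]$ has norm at most
\[
C(1+|t|)^9(1+|z|)^3(1+|z'|)^3(1+|x|)^{-3}.
\]
Its coefficient decays faster than any power of $|z|$ and $|z'|$, so the sum is dominated uniformly in $L$ and $\theta$. Each term converges by lemma \ref{lem:dyn}(iii). Thus $\|O_{L,\theta}(t)\|\le C(1+|t|)^9$, and $O_{L,\theta}(t)$ converges in norm to some $O(t)\in\fA$ as $(L,\theta)\to(\infty,0)$.

By proposition \ref{prp:main}(ii), the iterated limit $\dl[\tau_t(J_i),J_j]\dr$ exists and equals $\omega_\infty(O(t))$. The ground state expectations $\langle O_{L,\theta_L}(t)\rangle$ tend to the same number for every choice of $\theta_L\in T_L$. The same statements hold for the diamagnetic term, with the norm convergent operator $\sum_z\partial_i\partial_jH(0,z)$. By dominated convergence in $t$, for fixed $\eta>0$,
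\[
\lim_{L\to\infty}\sup_{\theta\in T_L}|\sigma^L_{ij}(\theta,\eta)-\sigma_{ij}(U,\eta)|=0.
\]
Together with \eqref{average}, this gives
\[
\limsup_{L\to\infty}\Big|\sigma_{ij}(U,\eta)-\epsilon_{ij}\frac{c_L}{2\pi}\Big|\le C\eta.
\]
As $\eta$ is arbitrary, the integers $c_L$ converge to an integer $c$, which is independent of $U$. Letting $\eta\to0$, we find $\sigma_{ij}(U)=\epsilon_{ij}c/(2\pi)$. \finis

\section{Uniqueness of the vacuum}\label{sec:unique}

In this section we prove the uniqueness lemma. We first introduce a way of measuring how much an operator depends on each fermion.

\subsection{Oscillations}

Let $\fB$ be the $C^*$-algebra generated by Majorana operators $\xi_y$, with $y$ in a finite or countable set $Y$. Let $\Theta$ be the automorphism $\xi_y\mapsto-\xi_y$, and define
\[
D_yO=\tfrac12\big(O-\xi_y\Theta(O)\xi_y\big),\qquad u_y(O)=\|D_yO\|.
\]
Acting on products of distinct generators, $D_y$ keeps those that contain $\xi_y$ and deletes the others. The maps $D_y$ and $1-D_y$ are commuting projections of norm at most one, and they preserve parity. For odd $O$, we have $u_y(O)=\frac12\|\{\xi_y,O\}\|$.

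For $S\subset Y$ let $\EE_S=\prod_{y\in S}(1-D_y)$, understood as a strong limit if $S$ is infinite. This contraction deletes all products containing a generator from $S$. In particular, $\EE_YO$ is a scalar. By telescoping,
\begin{equation}\label{tele}
\|O-\EE_SO\|\le\sum_{y\in S}u_y(O).
\end{equation}

We say that a bounded linear map $\cW$, acting on $\fB$ or on its even part, is {\it supported in} $S$ if $\cW\EE_S=0$ and $[D_y,\cW]=0$ for $y\notin S$. An example is the commutator with an even polynomial in the $\xi_y$, $y\in S$. For such a map, $[D_y,\cW]\EE_S=0$ for all $y$, so \eqref{tele} gives
\begin{equation}\label{supp}
\|\cW O\|\le\|\cW\|\sum_{z\in S}u_z(O),\qquad
\|[D_y,\cW]O\|\le2\|\cW\|\,1_{y\in S}\sum_{z\in S}u_z(O).
\end{equation}

\begin{lemma}{\bf [Comparison]}\label{lem:comp}
Let $\cG$ be a bounded linear map on $\fB$ or on its even part. Let $K$ be a symmetric matrix with non-negative entries and bounded row sums. Suppose that, for each $y$,
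\[
D_y\cG=(\cG_y-\lambda_y)D_y+\cR_y,\qquad\|\cR_yO\|\le\sum_zK_{yz}u_z(O),
\]
where $\lambda_y\in\{0,1\}$ and $\cG_y$ is bounded and generates a contraction semigroup. Then, componentwise and with $\lambda={\rm diag}(\lambda_y)$,
\[
u(e^{t\cG}O)\le e^{t(K-\lambda)}u(O)\qquad\text{for }t\ge0.
\]
\end{lemma}

{\bf Proof.} Let $O_t=e^{t\cG}O$. Duhamel's formula for $D_yO_t$ yields
\[
u(O_t)\le e^{-t\lambda}u(O)+\int_0^tds\,e^{-(t-s)\lambda}Ku(O_s).
\]
Iterating this inequality in $\ell^\infty(Y)$ produces the Dyson series of $e^{t(K-\lambda)}u(O)$. \finis

\subsection{Perturbed annihilation operators}

\begin{lemma}{\bf [Uniqueness of the vacuum]}\label{lem:unique}
For every $M$ there is $\varepsilon_0\in(0,1]$ with the following property. Let $\cX$ be a finite or countable set with a pseudometric $|a-a'|$, whose balls of radius $r$ have at most $M(1+r)^2$ elements. Let $d_a$, $a\in\cX$, be annihilation operators that satisfy the canonical anticommutation relations and generate a $C^*$-algebra $\fB$. Let $b_a\in\fB$ be odd, with
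\begin{equation}\label{hyp}
\|b_a-d_a\|\le\varepsilon_0,\qquad
\|\{b_a,d_{a'}\}\|+\|\{b_a,d^*_{a'}\}\|\le M(1+|a-a'|)^{-8}.
\end{equation}
Then all states $\nu$ on $\fB$ with $\nu(b_a^*b_a)=0$ for every $a$ agree on the even elements.
\end{lemma}

{\bf Proof.} We construct a semigroup that preserves these states and contracts the oscillations. We use the generators $\xi_{a,+}=d_a^*+d_a$ and $\xi_{a,-}=\ii(d_a^*-d_a)$, and work on the even part of $\fB$. Constants in this proof depend only on $M$.

\medskip

{\it The generator.} For odd $b$, define
\[
\cL(b)O=\sum_{\Gamma=b,\ b^*b}\Big(\Gamma^*O\Gamma-\tfrac12\{\Gamma^*\Gamma,O\}\Big).
\]
A finite sum of such maps is a Lindblad generator. It generates a semigroup of unital completely positive maps \cite{Lindblad}, which are contractions. If $\nu(b^*b)=0$, then $\nu\circ\cL(b)=0$ by the Cauchy--Schwarz inequality, because every term begins with $b^*$ or ends with $b$. If $b$ involves only generators from $S$, then $\cL(b)$ is supported in $S$, because $b$ commutes with the even operators $\EE_SO$.

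For $d=d_a$, expand an even operator as $O=O_0+d^*d\,O_1+d\,O_2+d^*O_3$, where the $O_k$ do not involve the mode $a$. Then
\[
\cL(d)O=d^*Od+(1-d^*d)O(1-d^*d)-O=O_0-O,
\]
and hence
\begin{equation}\label{reset}
D_y\cL(d_a)=-D_y\qquad\text{for }y=(a,\pm).
\end{equation}

{\it The perturbation.} For $n\ge0$ let $S_{a,n}=\{(a',\pm):|a-a'|\le n\}$ and $b_{a,n}=\EE_{Y\setminus S_{a,n}}b_a$. Set $b_{a,-1}=d_a$. Since $\EE_{Y\setminus S_{a,n}}$ is a contraction fixing $d_a$, we have $\|b_{a,n}-d_a\|\le\varepsilon_0$. By \eqref{tele} and \eqref{hyp}, we also have $\|b_a-b_{a,n}\|\le C(1+n)^{-6}$. Thus
\[
\cW_a:=\cL(b_a)-\cL(d_a)=\sum_{n\ge0}\big(\cL(b_{a,n})-\cL(b_{a,n-1})\big),
\]
where the $n$-th term is supported in $S_{a,n}$ and has norm at most
\[
w_n=C\min\{\varepsilon_0,(1+n)^{-6}\}.
\]
Define $K_{yz}=2\sum_{n}w_n\,\#\{a:y,z\in S_{a,n}\}$. This matrix is symmetric, and its row sums are at most $C\sum_n(1+n)^4w_n$. By dominated convergence, we can choose $\varepsilon_0$ so that they are at most $1/2$. Then $\|K\|\le1/2$ on $\ell^1(Y)$.

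\medskip

{\it The contraction.} For a finite set $\cY\subset\cX$, let $\cG=\sum_{a\in\cY}\cL(b_a)$. Fix $y=(a_0,\pm)$. The map $D_y$ commutes with $\cL(d_a)$ for $a\ne a_0$. Together with \eqref{reset}, this gives $D_y\cG=(\cG_y-\lambda_y)D_y+\cR_y$, where
\[
\lambda_y=1_{a_0\in\cY},\qquad
\cG_y=\sum_{a\in\cY\setminus\{a_0\}}\cL(b_a),\qquad
\cR_y=\lambda_yD_y\cW_{a_0}+\sum_{a\in\cY\setminus\{a_0\}}[D_y,\cW_a].
\]
By \eqref{supp}, and since $y\in S_{a_0,n}$ for all $n$, we have $\|\cR_yO\|\le\sum_zK_{yz}u_z(O)$. So lemma \ref{lem:comp} applies.

Let $\nu,\nu'$ be two states as in the statement. Let $O$ be an even polynomial, so that $u(O)\in\ell^1(Y)$. Both states are invariant under $e^{t\cG}$ and they agree on scalars. By \eqref{tele} with $S=Y$,
\[
|\nu(O)-\nu'(O)|=|(\nu-\nu')(e^{t\cG}O)|\le2\|u(e^{t\cG}O)\|_1\le2\|e^{t(K-\lambda)}u(O)\|_1.
\]
As $\cY$ increases to $\cX$, the matrix $\lambda$ tends strongly to the identity on $\ell^1(Y)$. The right side therefore tends to
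\[
2\|e^{t(K-1)}u(O)\|_1\le2e^{-t/2}\|u(O)\|_1.
\]
Letting $t\to\infty$ gives $\nu(O)=\nu'(O)$. \finis

\section{Annihilators of the Gibbs state}\label{sec:annih}

In this section we construct the operators $b_a$ and $d_a$ for our model, and prove proposition \ref{prp:main}.

\subsection{Construction}

Fix a real, even function $\chi\in C_c^\infty(\mathbb R)$ that vanishes on $[-\delta/2,\delta/2]$ and equals $1$ for $\delta\le|E|\le\sup_k\|\hat h(k)-\mu\|$. Define $F_\beta$ and $f_\beta$ by
\[
F_\beta(E)=\frac{\chi(E)}{\sqrt{2+2e^{\beta E}}}=\int dt\,f_\beta(t)e^{\ii Et},
\]
with the limiting value $F_\infty(E)=\chi(E)1_{E<0}/\sqrt2$ at $\beta=\infty$.

The function $g(s)=(2+2e^s)^{-1/2}$ satisfies $|s^kg^{(k)}(s)|\le C_k$, so $|\partial_E^k[g(\beta E)]|\le C_k|E|^{-k}$. Since $\chi$ vanishes near zero, all derivatives of $F_\beta$ are bounded uniformly in $\beta$. Hence
\begin{equation}\label{fdecay}
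|f_\beta(t)|\le C_N(1+|t|)^{-N}\qquad\text{for all }N\text{ and }0<\beta\le\infty.
\end{equation}
Moreover, $f_\beta(t)$ is continuous in $\beta\in(0,\infty]$. We set
\begin{equation}\label{Bdef}
B_a=\int dt\,f_\beta(t)\,\tau_t(\gamma_a),\qquad\text{so that}\qquad
(B_a)_{mn}=F_\beta(E_m-E_n)(\gamma_a)_{mn}
\end{equation}
in an eigenbasis of $H_L(\theta)$ with eigenvalues $E_n$.

Now add a second family of Majorana operators $\tilde\gamma_a$, anticommuting with the $\gamma_a$. The two families generate algebras $\fB_L\supset\fA_L$ and $\fB\supset\fA$. Let $O\mapsto\tilde O$ be the antilinear isometric $*$-homomorphism from $\fA$ to $\fB$ that sends $\gamma_a$ to $\tilde\gamma_a$. Define
\[
b_a=B_a+\ii\tilde B_a,\qquad d_a=b_a\big|_{U=0}.
\]
By \eqref{fdecay} and lemma \ref{lem:dyn}(iii), these operators converge in norm along every sequence $(\beta_n,L_n,\theta_n)\to(\beta,\infty,0)$. The limits depend only on $\beta$ and $U$, and we take them as the definition of $b_a,d_a$ for $L=\infty$.

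\begin{lemma}\label{lem:hyp}
There is $U_0>0$ such that $b_a,d_a$ satisfy the hypotheses of lemma \ref{lem:unique} for all $|U|<U_0$ and $\beta\in(0,\infty]$. This holds both in $\fB_L$, for all $L$ and $\theta$, and in $\fB$.
\end{lemma}

{\bf Proof.} Let $L$ be finite. At $U=0$ we have $[H_L(\theta),\gamma_a]=\sum_{a'}\mathsf h_{aa'}\gamma_{a'}$, with $\mathsf h$ Hermitian and purely imaginary. By Fourier transformation, the eigenvalues of $\mathsf h$ are, up to sign, those of the matrices $\hat h(k-\theta)-\mu$ with $k\in L^{-1}\Lambda^*$. So $\chi(\mathsf h)=1$ by \eqref{gap}. The commuting matrices $p=F_\beta(\mathsf h)$ and $q=F_\beta(-\mathsf h)$ therefore satisfy
\[
q=\bar p=p^T,\qquad p^2+q^2=\tfrac12.
\]
In vector notation, $B=p\gamma$ at $U=0$, and so
\begin{equation}\label{bogo}
d=p\gamma+\ii q\tilde\gamma,\quad d^*=q\gamma-\ii p\tilde\gamma,\qquad
\gamma=2(pd+qd^*),\quad\ii\tilde\gamma=2(qd-pd^*).
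\end{equation}
It follows that the $d_a$ generate $\fB_L$, and that
\[
\{d_a,d_{a'}\}=2(pq-qp)_{aa'}=0,\qquad\{d_a,d^*_{a'}\}=2(p^2+q^2)_{aa'}=\delta_{aa'}.
\]

By \eqref{fdecay} and lemma \ref{lem:dyn}(i),(ii),
\[
\|b_a-d_a\|\le C|U|,\qquad
\|\{b_a,\gamma_{a'}\}\|+\|\{b_a,\tilde\gamma_{a'}\}\|\le C(1+|a-a'|)^{-8}.
\]
At $U=0$ the second bound says that $|p_{aa'}|=|q_{aa'}|\le C(1+|a-a'|)^{-8}$. In two dimensions, the convolution of two kernels with this decay has the same decay. Hence \eqref{bogo} gives the second bound in \eqref{hyp}, with $M$ independent of $\beta,L,\theta,U$. The first bound in \eqref{hyp} holds for $|U|<U_0:=\min\{1,\varepsilon_0/C\}$.

The estimates and the anticommutation relations pass to the limit $L\to\infty$. So does \eqref{bogo}, by dominated convergence, since $2p_{aa'}=\{d_a,\gamma_{a'}\}$ converges. \finis

\subsection{Proof of proposition \ref{prp:main}}

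Let $U_0$ be as in lemma \ref{lem:hyp}. We represent $\fB_L$ on the Hilbert space of operators $\Psi$ on Fock space, with the Hilbert--Schmidt scalar product, by
\[
\gamma_a:\Psi\mapsto\gamma_a\Psi,\qquad\tilde\gamma_a:\Psi\mapsto\ii\,\Theta(\Psi)\gamma_a,
\]
where $\Theta$ is the parity automorphism. These maps are self-adjoint and obey the Majorana relations. If $B\in\fA_L$ is odd and $\Psi$ is even, then $\tilde B$ sends $\Psi$ to $\ii\Psi B^*$, as one checks on monomials. Thus, for even $\Psi$,
\begin{equation}\label{baction}
b_a:\Psi\mapsto B_a\Psi-\Psi B_a^*.
\end{equation}
A unit vector $\Psi$ defines a state on $\fB_L$ whose restriction to $\fA_L$ has density matrix $\Psi\Psi^*$.

\medskip

{\it The gap.} Take $\beta=\infty$. Let $\varphi$ be a normalized eigenvector of $H_L(\theta)$ of definite parity, with energy within $\delta/2$ of the lowest. Since $F_\infty$ vanishes on $[-\delta/2,\infty)$, formula \eqref{Bdef} gives $B_a\varphi=0$. By \eqref{baction}, every $b_a$ annihilates $\Psi=|\varphi\rangle\langle\varphi|$.

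If (i) failed, there would be two orthogonal eigenvectors $\varphi,\varphi'$ of this kind, because $H_L(\theta)$ conserves parity. The corresponding states would give the values $1$ and $0$ to the even observable $|\varphi\rangle\langle\varphi|$. This contradicts lemma \ref{lem:unique}, and (i) follows.

\medskip

{\it The limits.} For every $\beta\le\infty$, the operators $b_a$ annihilate $\Psi=\rho^{1/2}$. For $\beta=\infty$ we have just shown this. For finite $\beta$, the quantity
\[
F_\beta(E_m-E_n)\,e^{-\beta E_n/2}=\frac{\chi(E_m-E_n)}{\sqrt{2e^{\beta E_m}+2e^{\beta E_n}}}
\]
is symmetric in $m$ and $n$. By \eqref{Bdef}, this means that $B_a\rho^{1/2}=\rho^{1/2}B_a^*$.

Let $(\beta_n,L_n,\theta_n)\to(\beta,\infty,0)$, and let $\nu_n$ be the state on $\fB_{L_n}$ defined by $\rho^{1/2}$. By a diagonal argument, every subsequence has a further subsequence that converges on all polynomials to a state $\nu$ on $\fB$. Since the operators $b_a$ converge in norm, $\nu(b_a^*b_a)=0$ for the infinite volume operators with parameter $\beta$. By lemma \ref{lem:unique}, the values of $\nu$ on even elements depend neither on the subsequence nor on the original sequence. On the odd elements of $\fA$ the state $\nu$ vanishes, because $\rho$ is even. The restriction of $\nu$ to $\fA$ is therefore the required limit $\omega_\beta$.

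Finally, given a polynomial $O$ and finite $\beta_n\to\infty$, choose $L_n\ge n$ such that
\[
|\langle O\rangle_{\beta_n,L_n,0}-\omega_{\beta_n}(O)|\le1/n.
\]
Since $\langle O\rangle_{\beta_n,L_n,0}\to\omega_\infty(O)$, we get $\omega_{\beta_n}(O)\to\omega_\infty(O)$. This proves (ii). \finis

\appendix

\section{Locality of the dynamics}\label{app:dyn}

We prove lemma \ref{lem:dyn}, using only \eqref{supp} and lemma \ref{lem:comp} with the generators $\gamma_a$. The bound is of Lieb--Robinson type \cite{LR}. The polynomial growth in time is obtained by truncating the range of the interaction, as in \cite{MKN}.

Write $H_L(\theta)=\sum_Z\Phi_Z$, where $Z\subset\Lambda_L$ has one or two sites and $\Phi_Z$ is even, self-adjoint and involves only those sites. For a Majorana label $y$, we write $y\in Z$ if its site lies in $Z$. By \eqref{decay},
\begin{equation}\label{tails}
\sum_{Z\ni y}\|\Phi_Z\|\le C,\qquad\sum_{Z\ni y,\ {\rm diam}\,Z>m}\|\Phi_Z\|\le C_Nm^{-N}\quad(m\ge1).
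\end{equation}
We take $t\ge0$; negative times are treated in the same way. If $\tau$ and $\tau'$ are generated by two Hamiltonians with terms $\Phi_Z$ and $\Phi'_Z$, then Duhamel's formula and \eqref{supp} give
\begin{equation}\label{duhamel}
\|\tau'_t(\gamma_a)-\tau_t(\gamma_a)\|\le2\int_0^tds\sum_y\Delta_y\,u_y(\tau_s(\gamma_a)),\qquad
\Delta_y=\sum_{Z\ni y}\|\Phi'_Z-\Phi_Z\|.
\end{equation}

{\it Proof of (i).} For $m\ge1$, let $H^m$ be the sum of the terms with ${\rm diam}\,Z\le m$, and let $\tau^m$ be its dynamics. By \eqref{supp}, lemma \ref{lem:comp} applies with
\[
\cG=\cG_y=\ii[H^m,\,\cdot\,],\qquad\lambda=0,\qquad
K_{yz}=4\sum_{Z\ni y,z,\ {\rm diam}\,Z\le m}\|\Phi_Z\|.
\]
The row sums of $K$ are bounded by a constant $\kappa$, and $K_{yz}=0$ for $|y-z|>m$. Hence
\[
u_y(\tau^m_t(\gamma_a))\le(e^{tK})_{ya}\le\sum_{n\ge|y-a|/m}\frac{(\kappa t)^n}{n!}\le e^{e\kappa t-|y-a|/m}.
\]
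Also $u_y(\tau^m_t(\gamma_a))\le1$, so $\sum_yu_y(\tau^m_t(\gamma_a))\le Cm^2(1+t)^2$. Now \eqref{duhamel} and \eqref{tails} give
\[
\|\tau_t(\gamma_a)-\tau^m_t(\gamma_a)\|\le C_Nm^{-2N}(1+t)^3.
\]
For $r=|y-a|\ge1$, choose $m=\sqrt r$. Then
\[
u_y(\tau_t(\gamma_a))\le\min\{1,e^{e\kappa t-\sqrt r}\}+C_Nr^{-N}(1+t)^3.
\]
The minimum is at most $e^{-\sqrt r/2}$ if $\sqrt r\ge2e\kappa t$, and at most $(2e\kappa t)^{2N}r^{-N}$ otherwise. This proves (i), the case $r<1$ being trivial.

\medskip

{\it Proof of (ii).} Apply \eqref{duhamel} with $\Delta_y\le C|U|$, and use (i) with $N=3$.

\medskip

{\it Proof of (iii).} For $L\le L'$, apply \eqref{duhamel} in $\fA_{L'}$, with $\tau$ generated by $H_L(\theta)$ and $\tau'$ by $H_{L'}(\theta')$. For $s\le t$, the quantity $u_y(\tau_s(\gamma_a))$ vanishes if $y$ lies outside $\Lambda_L$. Otherwise it is at most $C(a,t)(1+|y|)^{-3}$ by (i), where $|y|$ is the distance of the site of $y$ from the origin. The numbers $\Delta_y$ are uniformly bounded. By \eqref{decay}, they tend to zero for each fixed $y$ as $L,L'\to\infty$ and $\theta,\theta'\to0$. By dominated convergence, the operators $\tau_t(\gamma_a)$ satisfy the Cauchy criterion. \finis

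\end{document}
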